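\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\N}{\mathrm{N}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}_+}

\title{Exact Contraction Rates and Faster Tests\\ in Bayesian Monotone Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A projection-posterior for a monotone regression function is obtained by isotonizing draws from a conjugate posterior on step functions. Chakraborty and Ghosal showed that it contracts at the optimal rate in $\LL_1$, and within a logarithmic factor of that rate in the empirical $\LL_p$-metrics for $p\le2$. They left the continuous $\LL_p$-metrics open. We show that a single projection-posterior contracts at the minimax rate $n^{-1/\max(3,p)}$ for all $1\le p<\infty$, in both the empirical and the continuous metrics. No logarithmic factor appears, even at the critical index $p=3$. The design is arbitrary, and the errors need only have a finite variance. For equidistant knots we find the exact rate as a function of the number of steps and the prior variance. We then construct a test of monotonicity that detects $\alpha$-H\"older alternatives at distance $\max\{n^{-1/3},n^{-2\alpha/(4\alpha+1)}\}$. This separation rate is minimax for $\alpha\le1/2$, and minimax up to a logarithmic factor for $1/2<\alpha\le1$.
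\end{abstract}

\section{Introduction}

Let $(X_1,Y_1),\ldots,(X_n,Y_n)$ follow the model $Y=f(X)+\varepsilon$. The predictor takes values in $[0,1]$ and may be fixed or random, the error is centered and has finite variance, and all that is known about $f$ is that it is nondecreasing. We study how fast a posterior distribution can concentrate around the true function in an $\LL_p$-metric, and how small a departure from monotonicity it can detect.

The frequentist benchmark is the isotonic least squares estimator. Zhang \cite{Zhang} proved that its empirical $\LL_p$-error is of order $n^{-1/3}$ for $1\le p<3$, if the errors have a moment of order $\max(p,2)$. Deng and Zhang \cite{DZ} extended the method to general $p$ and to partially ordered and random designs, under the same moment condition. Their minimax lower bound, in one dimension, is of the order
\begin{equation}\label{rate}
r_{n,p}=n^{-1/\max(3,p)}.
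\end{equation}
The counting argument behind these upper bounds loses a logarithmic factor at $p=3$. Tests of monotonicity with guarantees in supremum-type distances were given by Baraud et al.\ \cite{BHL} and Akakpo et al.\ \cite{ABD}. Juditsky and Nemirovski \cite{JN} treated $\LL_p$-distances in the white noise model.

On the Bayesian side, Lin and Dunson \cite{LD} proposed projecting draws from an unrestricted posterior onto the monotone functions. Chakraborty and Ghosal \cite{CG}, whose work is our starting point, applied this idea to a normal prior on step functions with $J$ steps. For equidistant knots and sub-Gaussian errors they obtained the $\LL_1$-rate $\max\{J^{-1},(J/n)^{1/2}\}$. For random knots, a fixed design and normal errors they obtained the rate $(n/\log n)^{-1/3}$ in the empirical $\LL_p$-metrics with $p\le2$. For the continuous $\LL_p$-metrics they reported only the rate $(n/\log n)^{-1/(p+2)}$, and asked for a nearly optimal one. Wang and Ghosal \cite{WG} extended the $\LL_1$-theory to several predictors and to errors with finite variance, and met the same obstacle for $p>1$. The recent rate of Kim and Mak \cite{KM} for a monotone basis prior also carries logarithmic factors. Bayesian tests of monotonicity were studied by Salomond \cite{Sal} and in \cite{CG,WG}.

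The proofs in \cite{CG,WG} bound the error of a projected draw by twice the error of the unrestricted draw. This discards the averaging done by the projection, and it forces $J$ to be small. We analyze the projected draw itself, starting from the max-min formula as in \cite{Zhang}. The key step integrates over the level midway between the draw and the truth. It reduces the $\LL_3$-error to an inequality of Hsu--Robbins type with increasing thresholds, which holds under a second moment alone. All other values of $p$ follow from $p=3$. As a result, the open question of \cite{CG} has an affirmative answer, with no logarithmic loss and for all $1\le p<\infty$. The prior used in \cite{CG} for the $\LL_1$-metric turns out to be minimax in $\LL_2$ once $J$ is raised from $n^{1/3}$ to $n^{2/3}$, and we use this to improve the separation rates for testing.

Section~\ref{sec:model} describes the prior and the assumptions. Section~\ref{sec:rates} states the contraction rates and Section~\ref{sec:test} the results on testing. The main proofs are in Section~\ref{sec:proofs}, and three lemmas are proved in Section~\ref{sec:aux}.

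\section{Model, prior and projection posterior}\label{sec:model}

Let $\F$ be the class of nondecreasing functions on $[0,1]$, and let $\F(K)=\{f\in\F:|f|\le K\}$. We write $\|f\|_{p,H}=(\int|f|^pdH)^{1/p}$, and $G_n$ for the empirical distribution of the predictors. The notation $a\lesssim b$ means $a\le Cb$, where the constant $C$ does not depend on $n$, and $a\asymp b$ means $a\lesssim b\lesssim a$. The true regression function is $f_0$, the data are $D_n$, and $\E_0$ is the expectation over the data.

Let $I_1,\ldots,I_J$ be consecutive intervals, called cells, that partition $[0,1]$. They may depend on the predictors but not on the responses. Let $N_j$ be the number of predictors in $I_j$, and $\bar Y_j$ the mean of the corresponding responses. As in \cite{CG}, put $f=\sum_j\theta_j\Ind_{I_j}$ with independent heights $\theta_j\mid\sigma\sim\N(\zeta_j,\sigma^2\lambda_j^2)$, where $|\zeta_j|\le B$. Two partitions will be used.
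\begin{enumerate}
\item \textbf{Type 1 prior}: the $J$ cells have equal length, and $J$ is deterministic.
\item \textbf{Saturated prior}: each cell contains exactly one of the distinct values of the predictor.
\end{enumerate}
Under a normal working likelihood the heights are independent a posteriori. For $N_j>0$,
\begin{equation}\label{post}
\theta_j\mid(D_n,\sigma)\sim\N\Big(s_j\bar Y_j+(1-s_j)\zeta_j,\ \frac{\sigma^2s_j}{N_j}\Big),
\qquad s_j=\frac{N_j\lambda_j^2}{1+N_j\lambda_j^2}.
\end{equation}
On the nonempty cells, let $\theta^*$ minimize $\sum_jN_j(\theta_j-\theta_j^*)^2$ among nondecreasing vectors. An empty cell receives the value of the nearest nonempty cell to its left, or of the first nonempty cell if there is none. Then $f^*=\sum_j\theta_j^*\Ind_{I_j}$ is an $\LL_2(G_n)$-projection of $f$ on $\F$, and its conditional law $\Pi_n^*$ given $D_n$ is the projection-posterior. We use this one projection for every loss.

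We write $\P$ and $\E$ for probability and expectation over both the data and the draw, so that $\P(f^*\in A)=\E_0\Pi_n^*(A)$. Conditions (E) and (V) below are assumed throughout. Condition (DR) is assumed only where stated.

\medskip
\noindent\textbf{Condition (E).} The errors are i.i.d., independent of the predictors, with mean zero and variance at most $\bar\sigma^2$.

\smallskip
\noindent\textbf{Condition (V).} The value of $\sigma$ in \eqref{post} is plugged in, or is drawn from a data-dependent distribution, and $\E\sigma^2$ is bounded uniformly in $n$ and in $|f_0|\le K$, for each $K$.

\smallskip
\noindent\textbf{Condition (DR).} The predictors are i.i.d.\ from a distribution $G$ with a density $g$ such that $0<a_1\le g\le a_2$.
\medskip

Both treatments of $\sigma$ in \cite{CG} satisfy Condition (V), for any partition. Indeed, the marginal maximum likelihood estimator obeys $\hat\sigma^2\le n^{-1}\sum_j\sum_{i:X_i\in I_j}(Y_i-\zeta_j)^2$, so that $\E_0\hat\sigma^2\le(K+B)^2+\bar\sigma^2$. Under an inverse-gamma prior $\mathrm{IG}(\beta_1,\beta_2)$ with $\beta_1>2$, the posterior mean of $\sigma^2$ is $(2\beta_2+n\hat\sigma^2)/(2\beta_1+n-2)\le\beta_2+\hat\sigma^2$. Consistency for the error variance is not needed.

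We write $W=O_\P(\epsilon_n)$ if $\P(|W|>M\epsilon_n)\to0$ as $M\to\infty$, uniformly in $n$, in $f_0\in\F(K)$, and in all designs, priors and error laws that satisfy the conditions in force with the same constants. Thus $\|f^*-f_0\|=O_\P(\epsilon_n)$ gives
\[
\sup_{f_0\in\F(K)}\E_0\Pi_n^*\big(\|f-f_0\|>M_n\epsilon_n\big)\to0\qquad\text{for every }M_n\to\infty .
\]

\section{Posterior contraction rates under monotonicity}\label{sec:rates}

\subsection{Preliminaries}

For a nonempty cell let $\mu_j=N_j^{-1}\sum_{i:X_i\in I_j}f_0(X_i)$. The prior contributes an approximation error and a shrinkage error, which are measured by
\[
A_p^p=\frac1n\sum_j\sum_{i:X_i\in I_j}|f_0(X_i)-\mu_j|^p,\qquad
S_p^p=\frac1n\sum_j\frac{N_j}{(1+N_j\lambda_j^2)^p}.
\]
The remaining error is of the order \eqref{rate}, however fine the partition is.

\begin{proposition}\label{prop}
Let $1\le p<\infty$ and $f_0\in\F(K)$. The following hold for any design, any partition and any $\lambda_j>0$.
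\begin{enumerate}
\item[{\rm(a)}] $\|f^*\|_\infty=O_\P(1)$. This part needs only $|f_0|\le K$.
\item[{\rm(b)}] $\|f^*-f_0\|_{p,G_n}\le A_p+(K+B)S_p+O_\P(r_{n,p})$.
\item[{\rm(c)}] If the predictors are i.i.d.\ from any distribution $G$, then
\[
\|f^*-f_0\|_{p,G}\le2\|f^*-f_0\|_{p,G_n}+O_\P(n^{-1/p}),
\]
and the same holds with $G$ and $G_n$ interchanged.
\end{enumerate}
\end{proposition}

\subsection{The exact rate for equidistant knots}

\begin{theorem}\label{th:exact}
Assume Condition {\rm(DR)}. Let the prior be of Type {\rm1} with any $J=J_n\ge1$, and let $\lambda_j\asymp\lambda$ uniformly in $j$, where $\lambda=\lambda_n\gtrsim1$. For $1\le p<\infty$ put
\[
\epsilon_n=\max\Big\{n^{-1/3},\ (J\wedge n)^{-1/p},\ \frac{J\wedge n}{n\lambda^2}\Big\}.
\]
\begin{enumerate}
\item[{\rm(a)}] Both $\|f^*-f_0\|_{p,G}$ and $\|f^*-f_0\|_{p,G_n}$ are $O_\P(\epsilon_n)$. The second bound also holds for a deterministic design with $N_j\asymp n/J$ uniformly in $j$.
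\item[{\rm(b)}] If the errors are $\N(0,\sigma_0^2)$ with $\sigma_0>0$, and $K>B$, then for some $c>0$,
\[
\liminf_{n\to\infty}\sup_{f_0\in\F(K)}\E_0\Pi_n^*\big(\|f-f_0\|_{p,G}>c\epsilon_n\big)>0 .
\]
With $r_{n,p}$ in place of $\epsilon_n$, this holds for every data-dependent distribution in place of $\Pi_n^*$.
\end{enumerate}
\end{theorem}

The priors in \cite{CG} have $\lambda\asymp1$. For them, the theorem shows that the minimax rate is attained if and only if $p\le2$ and $n^{p/3}\lesssim J\lesssim n^{2/3}$. In particular $J\asymp n^{2/3}$ serves for all $p\le2$. For $p>2$ the best rate available with $\lambda\asymp1$ is $n^{-1/(p+1)}$, because small cells are shrunk too much. A more diffuse prior removes this defect: if $J\ge n$ and $\lambda^2\ge n^{1/3}$, then $\epsilon_n=r_{n,p}$ for all $p$ at once. Since $\|\cdot\|_{p,H}\le\|\cdot\|_{1,H}$ for $0<p<1$, the upper bound for $p=1$ covers that range as well.

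\subsection{The minimax rate for arbitrary designs}

With the saturated prior, no condition on the design is needed.

\begin{theorem}\label{th:sat}
Let the prior be saturated and let $1\le p<\infty$. Either let the design be arbitrary and $H=G_n$, or let the predictors be i.i.d.\ from an arbitrary distribution $G$ and $H=G$.
\begin{enumerate}
\item[{\rm(a)}] If $\min_j\lambda_j^2\ge n^{1/3}$, then $\|f^*-f_0\|_{p,H}=O_\P(n^{-1/\max(3,p)})$.
\item[{\rm(b)}] If $\min_j\lambda_j^2\ge n^{1/2}$ and $f_0$ takes at most $k\le n$ values, then, uniformly in $k$,
\[
\|f^*-f_0\|_{p,H}=
\begin{cases}
O_\P\big((k/n)^{1/2}\big),&p<2,\\
O_\P\big(\{(k/n)\log(en/k)\}^{1/2}\big),&p=2,\\
O_\P\big((k/n)^{1/p}\big),&p>2.
\end{cases}
\]
\end{enumerate}
\end{theorem}

Part (b) carries over to the posterior the adaptation known for the least squares estimator \cite{Zhang,CGS,GS}. The proofs also apply to that estimator, which is the case $s_j=1$, $\sigma=0$. Hence it attains the rate $r_{n,p}$ in probability for every $p$ under a finite variance. To our knowledge this is new for $p\ge3$, as is the absence of higher moments for $2<p<3$.

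\section{Bayesian testing for monotonicity of $f$}\label{sec:test}

Assume Condition (DR), and let $d_p(f,\F)=\inf\{\|f-h\|_{p,G}:h\in\F\}$. For $0<\alpha\le1$, let $\mathcal H(\alpha,L)$ consist of the functions with $|f|\le L$ and $|f(x)-f(y)|\le L|x-y|^\alpha$. The adaptive test of \cite{CG} has uniformly small level on $\F(K)$, and it detects alternatives in $\mathcal H(\alpha,L)$ at Hellinger distance $(n/\log n)^{-\alpha/(1+2\alpha)}$. The order $n^{-\alpha/(1+2\alpha)}$ is described there as optimal. We show that it can be improved by a power of $n$ for every $\alpha<1$.

Our test asks whether monotone functions drawn from the posterior fit held-out data. Testing with a quadratic statistic of residuals from a pilot fit is a known device; see Robins and van der Vaart \cite{RV}, Bull and Nickl \cite{BN}, and Comminges and Dalalyan \cite{CD}. It needs the optimal continuous $\LL_2$-rate under the null hypothesis, which Theorem~\ref{th:exact} now supplies.

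Compute $\Pi^*$ from the first $\lceil n/2\rceil$ observations, using a Type 1 prior with $J\asymp n^{2/3}$ and $\lambda\asymp1$. Given an integer $k$ and an odd integer $b$, divide $[0,1]$ into equal intervals $I_{k,1},\ldots,I_{k,k}$. Form $b$ disjoint groups of size $m=\lfloor\lfloor n/2\rfloor/b\rfloor$ from the remaining observations, and on each group compute
\begin{equation}\label{ustat}
\frac{k}{m(m-1)}\sum_{j=1}^k\sum_{i\ne l}\{Y_i-f(X_i)\}\{Y_l-f(X_l)\}\Ind\{X_i,X_l\in I_{k,j}\}.
\end{equation}
Let $T_{k,b}(f)$ be the median of these $b$ numbers. Fix $0<\gamma<1$ and a sequence $M_n\to\infty$ with $M_n\le\log n$, and put $\tau_{k,b}=M_n^2(n^{-2/3}+b\sqrt k/n)$. For a set $\mathcal K$ of pairs $(k,b)$, define
\[
\phi_n=\Ind\Big\{\Pi^*\big(f:T_{k,b}(f)\le\tau_{k,b}\text{ for all }(k,b)\in\mathcal K\big)<\gamma\Big\}.
\]
We consider two choices, the second of which does not involve $\alpha$:
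\[
\mathcal K_\alpha=\big\{(\lceil n^{2/(4\alpha+1)}\rceil,1)\big\},\qquad
\mathcal K_*=\big\{(2^r\lceil n^{2/3}\rceil,\,2\lceil\log(r+2)\rceil+1):0\le r\le2\log_2n\big\}.
\]

\begin{theorem}\label{th:test}
For either choice of $\mathcal K$, the following hold uniformly over the error laws in Condition {\rm(E)}.
\begin{enumerate}
\item[{\rm(a)}] $\sup\{\E_0\phi_n:f_0\in\F(K)\}\to0$ for every $K>0$.
\item[{\rm(b)}] $\E_0(1-\phi_n)\to0$ for every bounded measurable $f_0$ with $d_2(f_0,\F)>0$.
\item[{\rm(c)}] For $0<\alpha\le1$ and $L>0$ there is $C>0$ such that
\[
\sup\{\E_0(1-\phi_n):f_0\in\mathcal H(\alpha,L),\ d_2(f_0,\F)\ge CM_n\rho_n(\alpha)\}\to0 .
\]
Here $\rho_n(\alpha)=n^{-1/3}$ if $\alpha\ge1/2$. If $\alpha<1/2$, then $\rho_n(\alpha)=n^{-2\alpha/(4\alpha+1)}$ for $\mathcal K_\alpha$, and $\rho_n(\alpha)=(n/\log\log n)^{-2\alpha/(4\alpha+1)}$ for $\mathcal K_*$.
\end{enumerate}
\end{theorem}

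The $\LL_1$- and Hellinger distances used in \cite{CG} are bounded by multiples of the $\LL_2$-distance, so part (c) holds for them too. The next result shows that its exponents cannot be improved, even when separation is measured in $\LL_1$.

\begin{theorem}\label{th:testlow}
Let $G$ be uniform, $0<\alpha\le1$ and $K,L,\bar\sigma>0$. There is $c>0$ such that, with
\[
\underline\rho_n=c\max\big\{n^{-2\alpha/(4\alpha+1)},\ n^{-1/3}(\log n)^{-5/3}\big\},
\]
every test $\phi$ satisfies, for all large $n$,
\[
\sup_{f_0\in\F(K)}\E_0\phi+\sup_{f_0\in\mathcal H(\alpha,L):\,d_1(f_0,\F)\ge\underline\rho_n}\E_0(1-\phi)\ge\frac12 .
\]
Both suprema also range over the sub-Gaussian error laws that satisfy Condition {\rm(E)}.
\end{theorem}

The first term is Ingster's rate for signal detection \cite{IS}. To obtain it for all $\alpha>0$ we hide a rough regression function in the error law, an idea also used for variance estimation \cite{SGWH}. The second term comes from the moment matching method of \cite{LNS,JN}.

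The minimax separation rate is thus determined for $\alpha\le1/2$. For $\alpha>1/2$ a factor $(\log n)^{5/3}$ remains between our bounds. We also do not determine the exact cost of adaptation for $\alpha<1/2$.

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{prop}]
For parts (a) and (b) we condition on the predictors and delete the empty cells. Write $|x|_p^p=n^{-1}\sum_jN_j|x_j|^p$ for a vector $x$ indexed by the cells. By \eqref{post}, a posterior draw can be represented as
\begin{equation}\label{rep}
\theta_j=s_j\mu_j+(1-s_j)\zeta_j+e_j,\qquad
e_j=\frac1{N_j}\sum_{i:X_i\in I_j}\big(s_j\varepsilon_i+\sigma\sqrt{s_j}\,Z_i\big),
\end{equation}
where the $Z_i$ are i.i.d.\ standard normal and independent of $(D_n,\sigma)$. Put $\eta=\mu+e$, and let $\eta^*$ be its isotonic projection.

Fix a cell $v$. List the observations in $I_v,I_{v-1},\ldots,I_1$ in this order, using a fixed order within each cell. Let the $m$th one lie in the cell $j(m)$, and denote its noise variables by $\varepsilon_{(m)}$ and $Z_{(m)}$. Since $\sigma$ may depend on the errors, we treat the two kinds of noise separately:
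\[
U_{v,m}=\max_{k\ge m}\Big|\frac1k\sum_{l\le k}s_{j(l)}\varepsilon_{(l)}\Big|,\qquad
U'_{v,m}=\max_{k\ge m}\Big|\frac1k\sum_{l\le k}\sqrt{s_{j(l)}}\,Z_{(l)}\Big|.
\]
By Lemma~\ref{lem:HR}, for $R\ge1$ and any nondecreasing positive numbers $\delta_m$,
\begin{equation}\label{HR}
\sum_m\delta_m^2\,\P(U_{v,m}+RU'_{v,m}>\delta_m)\le CR^2,
\end{equation}
where $C$ depends only on $\bar\sigma$. If $u\le j(m)$, the cells $u,\ldots,v$ contain exactly the first $k$ listed observations, for some $k\ge m$. Hence the weighted mean of $e_u,\ldots,e_v$ is at most $U_{v,m}+\sigma U'_{v,m}$. For monotone $f_0$ the vector $\mu$ is nondecreasing, and the max-min formula \eqref{maxmin} gives
\begin{equation}\label{key}
\eta^*_{j(m)}\le\mu_v+U_{v,m}+\sigma U'_{v,m}.
\end{equation}
The corresponding lower bounds, here and below, follow by reversing the order of the cells and all signs.

(a) Take $v$ to be the last cell. By \eqref{maxmin} and \eqref{rep}, all $\theta_j^*$ and $\eta_j^*$ are at most $\max(K,B)+U_{v,1}+\sigma U'_{v,1}$. This uses only $|\mu_j|\le K$. The bound is $O_\P(1)$ by \eqref{HR} with constant $\delta_m$ and by Condition (V). Together with the lower bound, this shows that
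\[
\Omega_R=\{\sigma\le R,\ \max_j|\theta_j^*|\le R,\ \max_j|\eta_j^*|\le R\}
\]
has probability tending to one, uniformly, as $R\to\infty$.

(b) We have $\theta_j-\eta_j=(1+N_j\lambda_j^2)^{-1}(\zeta_j-\mu_j)$. By Lemma~\ref{lem:contr},
\begin{equation}\label{triangle}
\|f^*-f_0\|_{p,G_n}\le A_p+(K+B)S_p+|\eta^*-\mu|_p .
\end{equation}
Let $R\ge\max(K,1)$. To bound the last term for $p=3$, we use the identity
\[
(\eta_j^*-\mu_j)_+^3=24\int(y-\mu_j)^2\,\Ind\{0<y-\mu_j<\eta_j^*-y\}\,dy .
\]
On $\Omega_R$ only the levels $y\in[-R,R]$ contribute. Fix such a level with $y>\mu_1$, and let $v$ be the last cell with $\mu_v<y$. The numbers $\delta_m=y-\mu_{j(m)}$ are nonrandom, positive and nondecreasing. By \eqref{key}, on $\Omega_R$,
\[
\sum_jN_j(y-\mu_j)^2\,\Ind\{0<y-\mu_j<\eta_j^*-y\}
\le\sum_m\delta_m^2\,\Ind\{U_{v,m}+RU'_{v,m}>\delta_m\}.
\]
By \eqref{HR} the right side has expectation at most $CR^2$. Integrating over $y$ and adding the negative parts, we obtain
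\[
\E\big[\,|\eta^*-\mu|_3^3\,\Ind_{\Omega_R}\big]\le 96\,CR^3/n .
\]
For $p\le3$ we have $|\eta^*-\mu|_p\le|\eta^*-\mu|_3$. For $p>3$ we have $|\eta^*-\mu|_p^p\le(2R)^{p-3}|\eta^*-\mu|_3^3$ on $\Omega_R$. In both cases Markov's inequality gives $|\eta^*-\mu|_p=O_\P(r_{n,p})$.

(c) This follows from part (a) and Lemma~\ref{lem:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exact}]
(a) Let $\omega_j$ be the oscillation of $f_0$ on $I_j$. Then $\sum_j\omega_j\le2K$, so
\[
\E A_p^p\le\sum_jG(I_j)\omega_j^p\le a_2(2K)^p/J .
\]
Put $\pi_j=G(I_j)$ and let $N_j'\sim\mathrm{Bin}(n-1,\pi_j)$. For an integer $q\ge p$, summing against the binomial probabilities gives $\E[(N_j'+1)\cdots(N_j'+q)]^{-1}\le(n\pi_j)^{-q}$. Hence $\E(1+N_j')^{-q}\le q!\,(n\pi_j)^{-q}$, and Jensen's inequality yields $\E(1+N_j')^{-p}\lesssim\min(1,J/n)^p$. Therefore
\[
\E S_p^p=\sum_j\pi_j\,\E\{1+(1+N_j')\lambda_j^2\}^{-p}\lesssim\Big(\frac{J\wedge n}{n\lambda^2}\Big)^p .
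\]
For a deterministic design with $N_j\asymp n/J$, the bounds $A_p\lesssim J^{-1/p}$ and $S_p\lesssim J/(n\lambda^2)$ are immediate. Since $r_{n,p}\le\epsilon_n$, Proposition~\ref{prop} completes the proof.

(b) It suffices to give a lower bound for each of $n^{-1/3}$, $n^{-1/p}$, $J^{-1/p}$ and $(J\wedge n)/(n\lambda^2)$. The first two arguments are standard. They apply to any randomized estimator, and so to a draw from any data-dependent distribution.

Let $k=\lceil n^{1/3}\rceil$ and $0<\kappa\le K$. For $w\in\{0,1\}^k$, let $f_w\in\F(K)$ equal $\kappa(j-1+w_j)/k$ on the $j$th of $k$ equal intervals. The Kullback--Leibler divergence between any two of the resulting laws of $D_n$ is at most $\kappa^2k/(2\sigma_0^2)$. By the Varshamov--Gilbert bound, at least $2^{k/8}$ of the $f_w$ are at mutual $\LL_1(G)$-distance at least $a_1\kappa/(8k)$. For small $\kappa$, Fano's inequality gives the bound $n^{-1/3}$; see \cite[Chapter 2]{Tsy}.

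The functions $K\Ind\{x>1/2\}$ and $K\Ind\{x>1/2+1/(2a_2n)\}$ are at $\LL_p(G)$-distance of order $n^{-1/p}$. Their data laws are within total variation distance $1/2$. This gives the bound $n^{-1/p}$.

The function $K\Ind\{x>1/(2J)\}$ is at $\LL_p(G)$-distance at least $(K/2)\{a_1/(2J)\}^{1/p}$ from every function that is constant on $I_1$. This gives the bound $J^{-1/p}$.

For the last term we may assume that $(J\wedge n)/(n\lambda^2)\ge n^{-1/3}$. Take $f_0\equiv K$. The projection preserves the weighted mean, so by \eqref{rep},
\[
\|f^*-f_0\|_{1,G_n}\ge\frac1n\sum_jN_j(K-\theta_j)\ge(K-B)S_1-O_\P(n^{-1/2}).
\]
If $J'$ is the number of nonempty cells, then $S_1\gtrsim J'/(n\lambda^2)$. Moreover $J'\le J\wedge n$ and $\E J'\ge J(1-e^{-a_1n/J})\gtrsim J\wedge n$. Thus $J'\gtrsim J\wedge n$ with probability bounded away from zero. Proposition~\ref{prop}(c) with $p=1$ transfers the bound to $\|f^*-f_0\|_{1,G}$, which is at most $\|f^*-f_0\|_{p,G}$.
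\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sat}]
Here $A_p=0$ and $S_p\le\max_j\lambda_j^{-2}$, so part (a) follows from Proposition~\ref{prop}.

For part (b), condition on the predictors. For each value taken by $\mu$, apply \eqref{key} with $v$ the last cell having that value, and apply \eqref{HR} with $\delta_m=t$. Doing the same for the negative parts, we get
\[
\E\Big[\Ind_{\Omega_R}\frac1n\sum_jN_j\Ind\{|\eta_j^*-\mu_j|>t\}\Big]\le\min\Big\{1,\frac{2CR^2k}{nt^2}\Big\}.
\]
Multiply by $pt^{p-1}$ and integrate over $0<t\le2R$. The result is at most a multiple, depending on $R$ and $p$, of $(k/n)^{p/2}$, $(k/n)\log(en/k)$ or $k/n$, according as $p<2$, $p=2$ or $p>2$. Now use \eqref{triangle} and Proposition~\ref{prop}(c). The additional terms $n^{-1/2}$ and $n^{-1/p}$ do not exceed the stated rates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:test}]
Condition on the first half of the data and on the draw $f^*$. Suppose that $|f^*|\le R$ and $|f_0|\le R$, and put $h=f_0-f^*$. Let $P_k$ be the orthogonal projection in $\LL_2(G)$ onto the functions that are constant on each $I_{k,j}$. At $f=f^*$, the statistic \eqref{ustat} has mean
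\[
Q_k=k\sum_j\Big(\int_{I_{k,j}}h\,dG\Big)^2,\qquad
a_1\|P_kh\|_{2,G}^2\le Q_k\le a_2\|h\|_{2,G}^2 .
\]
It is a $U$-statistic of order two. Put $c_R=4R^2+\bar\sigma^2$. The second moment of the kernel is at most $c_R^2k^2\sum_jG(I_{k,j})^2\le c_R^2a_2k$. The second moment of its conditional mean given one observation is at most
\[
c_Rk^2\sum_jG(I_{k,j})\Big(\int_{I_{k,j}}h\,dG\Big)^2\le c_Ra_2Q_k .
\]
Since $m\asymp n/b$, the variance of \eqref{ustat} is at most $C_R(bQ_k/n+b^2k/n^2)$.

Note that $n\tau_{k,b}\ge M_n^2b\sqrt k$. Suppose that $Q_k\le\tau_{k,b}/2$ or $Q_k\ge2\tau_{k,b}$. By Chebyshev's inequality, the statistic \eqref{ustat} and its mean then lie on different sides of $\tau_{k,b}$ with probability at most $q_n=C_R'/M_n^2$. For the median this probability is at most $2^bq_n^{b/2}$. Both choices of $\mathcal K$ satisfy $\sum_{(k,b)\in\mathcal K}e^{-b}\le1$. Hence, for large $n$,
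\begin{equation}\label{union}
\sum_{(k,b)\in\mathcal K}2^bq_n^{b/2}\le2e\sqrt{q_n}\to0 .
\end{equation}
By Proposition~\ref{prop}(a), the restriction $|f^*|\le R$ is removed by letting $R\to\infty$ after $n\to\infty$.

Let $\mathcal A$ be the event that $T_{k,b}(f^*)\le\tau_{k,b}$ for all $(k,b)\in\mathcal K$. By Markov's inequality,
\[
\E_0\phi_n\le\P(\mathcal A^c)/(1-\gamma),\qquad \E_0(1-\phi_n)\le\P(\mathcal A)/\gamma .
\]

(a) By Theorem~\ref{th:exact}, $\|h\|_{2,G}=O_\P(n^{-1/3})$. With probability tending to one, $Q_k\le\tau_{k,b}/2$ for all $(k,b)$. Thus $\P(\mathcal A^c)\to0$ by \eqref{union}.

(b), (c) The function $P_kf^*$ is monotone, so $\|P_kh\|_{2,G}\ge d_2(f_0,\F)-\|f_0-P_kf_0\|_{2,G}$. Hence $\P(\mathcal A)\to0$, provided that some $(k,b)\in\mathcal K$ satisfies
\begin{equation}\label{sep}
d_2(f_0,\F)\ge\|f_0-P_kf_0\|_{2,G}+(2\tau_{k,b}/a_1)^{1/2}.
\end{equation}
For a fixed bounded $f_0$, take the smallest $k$ in $\mathcal K$. The right side of \eqref{sep} tends to zero, which proves (b). For $f_0\in\mathcal H(\alpha,L)$, the right side is at most a multiple of
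\[
k^{-\alpha}+M_n\{n^{-1/3}+(b\sqrt k/n)^{1/2}\}.
\]
This is $O(M_n\rho_n(\alpha))$ for the single pair in $\mathcal K_\alpha$. For $\mathcal K_*$ take $r=0$ if $\alpha\ge1/2$. If $\alpha<1/2$, take $k\asymp(n/\log\log n)^{2/(4\alpha+1)}$, for which $b\lesssim\log\log n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:testlow}]
By rescaling, assume that $\bar\sigma^2=2$. Let $\varphi_u$ be the $\N(u,1)$ density. We use the following fact. If $f$ is decreasing on an interval $I$ and odd about its midpoint after subtraction of a constant $c_I$, then
\begin{equation}\label{odd}
\int_I|f-h|\ge\int_I|f-c_I|\qquad\text{for all }h\in\F .
\end{equation}
Indeed, $|f-h|(x)+|f-h|(x')\ge f(x)-f(x')$ for mirror points $x<x'$.

\emph{The first term.} Let $k=\lceil n^{2/(4\alpha+1)}\rceil$ and $a=\kappa k^{-\alpha}$, with $\kappa$ small. Let $V_0,\ldots,V_k$ be independent and uniform on $[0,2\pi)$. Let $\Theta$ be continuous and linear on each $I_{k,j}$, with $\Theta(0)=V_0$, with $\Theta(j/k)\equiv V_j\pmod{2\pi}$, and with its increment over each interval in $[4\pi,6\pi)$. The increment over $I_{k,j}$ is independent of $V_{j-1}$. Hence $\Theta(x)$ is uniform modulo $2\pi$ for every $x$.

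Put $f=a\cos\Theta$. Then $|f(x)-f(y)|\le a\min(2,6\pi k|x-y|)$, so $f\in\mathcal H(\alpha,6\pi\kappa)$. Each $I_{k,j}$ contains a decreasing half-period of $f$ of length at least $1/(6k)$, so \eqref{odd} gives $d_1(f,\F)\ge a/(3\pi)$.

Under the alternative we use this random $f$ with standard normal errors. Under the null we use $f_0=0$ with error density $q=\E\varphi_{a\cos V_0}$, which is centered and sub-Gaussian with variance at most $2$. Define
\[
\Gamma(u,v)=\int\frac{(\varphi_u-q)(\varphi_v-q)}{q}.
\]
By the Cauchy--Schwarz inequality and the convexity of the $\chi^2$-divergence, $|\Gamma(u,v)|\le e^{4a^2}-1\lesssim a^2$ for $|u|,|v|\le a$. Let $\tilde f$ be an independent copy of $f$, and put $\Gamma_j=\int_{I_{k,j}}\Gamma(f(x),\tilde f(x))\,dx$. Under the null, the likelihood ratio of the mixture has second moment
\[
\E\Big(1+\sum_j\Gamma_j\Big)^n\le\E\exp\Big(n\sum_j\Gamma_j\Big).
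\]
We have $\E\Gamma_j=0$, because $\E\varphi_{f(x)}=q$ for all $x$, and $|\Gamma_j|\lesssim a^2/k$. The $\Gamma_j$ with even $j$ are independent, as are those with odd $j$. By the Cauchy--Schwarz inequality and Hoeffding's lemma, the second moment is at most $\exp(Cn^2a^4/k)\le\exp(C\kappa^4)$. For small $\kappa$ the total variation distance is at most $1/2$, as required.

\emph{The second term.} Now let the errors be standard normal, and put
\[
r=\lceil\log n\rceil,\qquad k=\lceil(n/r)^{1/3}\rceil,\qquad z=1+r^{-2}.
\]
Let $\ell_0,\ldots,\ell_r$ be the Lagrange basis at the nodes $x_l=\cos(l\pi/r)$. The sign of $\ell_l(z)$ is $(-1)^l$, which is the value at $x_l$ of the Chebyshev polynomial of degree $r$. Hence
\[
\sum_l|\ell_l(z)|=\cosh(r\operatorname{arcosh}z)\le\cosh\sqrt2<3 .
\]
The signed measure $\delta_z-\sum_l\ell_l(z)\delta_{x_l}$ annihilates all polynomials of degree at most $r$. Normalizing its negative and positive parts gives probability measures $\nu_0$ on $[-1,1]$ and $\nu_1$ on $[-1,2]$. Their first $r$ moments agree, and $\nu_1\{z\}\ge1/2$.

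Let $\psi(t)=\max\{0,\min(t,1-t)\}$ and
\[
f_u(x)=\kappa\Big\{x+k^{-1}\sum_{j=1}^ku_j\psi(kx-j+1)\Big\}.
\]
Its slopes on $I_{k,j}$ are $\kappa(1\pm u_j)$. Let $\kappa$ be small. If the $u_j$ are i.i.d.\ from $\nu_0$, then $f_u\in\F(K)$. If they are i.i.d.\ from $\nu_1$, then $f_u\in\mathcal H(\alpha,L)$, and with probability tending to one at least $k/4$ of them equal $z$. Each such $u_j$ produces the slope $-\kappa r^{-2}$ on an interval of length $1/(2k)$. Then \eqref{odd} gives
\[
d_1(f_u,\F)\ge\frac{\kappa}{64r^2k}\asymp n^{-1/3}(\log n)^{-5/3}.
\]

With probability tending to one, no $I_{k,j}$ contains more than $2n/k$ predictors. Given such a design, the data in $I_{k,j}$ reduce by sufficiency to a variable $\N(t_ju_j,1)$ with $t_j^2\le\kappa^2n/(2k^3)\le\kappa^2r/2$. Let $p_0$ and $p_1$ be its mixture densities under $\nu_0$ and $\nu_1$. Expanding in Hermite polynomials and using $l!\ge(l/e)^l$, we get
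\[
\Big(\int|p_1-p_0|\Big)^2\le\int\frac{(p_1-p_0)^2}{\varphi_0}
\le4\sum_{l>r}\frac{(2t_j)^{2l}}{l!}\le4\sum_{l>r}(2e\kappa^2)^l\le4e^{-r},
\]
if $2e^2\kappa^2\le1$. The intervals are independent given the design. So the total variation distance between the two mixtures is at most $kn^{-1/2}+o(1)\to0$.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

For constant $\delta_m$, the first lemma is a quantitative form of the theorem of Hsu and Robbins \cite{HR}. What we need is that the thresholds may increase with $m$.

\begin{lemma}\label{lem:HR}
Let $W,W_1,W_2,\ldots$ be i.i.d.\ with mean zero and variance $\tau^2$. Let $|c_i|\le1$ be constants, and put $U_m=\sup_{k\ge m}|k^{-1}\sum_{i\le k}c_iW_i|$. There is a universal constant $C$ such that, for every finite or infinite sequence $0<\delta_1\le\delta_2\le\cdots$,
\[
\sum_m\delta_m^2\,\P(U_m>\delta_m)\le C\tau^2 .
\]
\end{lemma}

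\begin{proof}
Fix $m$ and $t>0$. Let $W_i'$ be $W_i\Ind\{|W_i|\le mt\}$ minus its mean, and let $W_i''=W_i-W_i'$. The averages of the $|W_i''|$ form a reverse martingale, so
\[
\P\Big(\sup_k\frac1k\sum_{i\le k}|W_i''|>\frac t2\Big)\le\frac4t\,\E|W|\Ind\{|W|>mt\}.
\]
Next consider the martingale $\xi_k=\sum_{i\le k}c_iW_i'/\max(i,m)$. For $k\ge m$, summation by parts gives $\sum_{i\le k}c_iW_i'=k\xi_k-\sum_{i=m}^{k-1}\xi_i$. Hence $|k^{-1}\sum_{i\le k}c_iW_i'|\le2\sup_i|\xi_i|$. By independence,
\[
\E\xi_k^4\le3(2\tau^2/m)^2+32m^{-3}\E W^4\Ind\{|W|\le mt\}.
\]
Apply Doob's inequality to $\P(\sup_i|\xi_i|>t/4)$. Since a probability is at most one, we conclude that
\begin{equation}\label{FN}
t^2\P(U_m>t)\lesssim\min\Big\{t^2,\frac{\tau^4}{m^2t^2}\Big\}
+\E\Big[t|W|\Ind\{|W|>mt\}+\frac{W^4}{m^3t^2}\Ind\{|W|\le mt\}\Big].
\end{equation}

Put $t=\delta_m$ and sum over $m$; empty sums below are zero. The indices with $m\delta_m^2\le\tau^2$ form an initial segment $m\le m_0$. So the first terms in \eqref{FN} add up to at most
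\[
m_0\delta_{m_0}^2+\frac{\tau^4}{\delta_{m_0+1}^2}\sum_{m>m_0}m^{-2}
\le\tau^2+\frac{2\tau^4}{(m_0+1)\delta_{m_0+1}^2}\le3\tau^2 .
\]
For a given value $w$ of $|W|$, the indices with $m\delta_m<w$ form an initial segment $m\le m_1$. So the terms inside the expectation add up to at most
\[
wm_1\delta_{m_1}+\frac{w^4}{\delta_{m_1+1}^2}\sum_{m>m_1}m^{-3}
\le w^2+\frac{2w^4}{(m_1+1)^2\delta_{m_1+1}^2}\le3w^2 .
\]
Taking the expectation completes the proof.
\end{proof}

We use two classical facts about the isotonic projection $x^*$ of a vector $x$ with weights $N_j>0$; see \cite[Chapter 1]{RWD}. It replaces $x$ by its weighted means over the blocks of some partition of the indices into consecutive blocks, and it satisfies
\begin{equation}\label{maxmin}
x_j^*=\max_{u\le j}\min_{v\ge j}\frac{\sum_{l=u}^vN_lx_l}{\sum_{l=u}^vN_l}.
\end{equation}
The next lemma is also known (compare \cite{RWD,YB}), and we include its short proof.

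\begin{lemma}\label{lem:contr}
For $p\ge1$ and any vectors $x,y$, we have $\sum_jN_j|x_j^*-y_j^*|^p\le\sum_jN_j|x_j-y_j|^p$.
\end{lemma}

\begin{proof}
By \eqref{maxmin}, the projection is continuous and piecewise affine on the segment from $x$ to $y$, with finitely many pieces. On each piece it agrees with one of the finitely many block-averaging maps at two or more points, and hence everywhere on the piece. These linear maps contract the weighted $\ell_p$-norm, by Jensen's inequality. Add the bounds over the pieces.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let the predictors be i.i.d.\ from any distribution $G$, let $p\ge1$, and let $f_0\in\F(R)$. There is a random variable $\Delta\ge0$, whose mean is bounded by a universal constant, such that simultaneously for all $f\in\F(R)$,
\[
\|f-f_0\|_{p,G}^p\le2\|f-f_0\|_{p,G_n}^p+p(2R)^p\Delta/n .
\]
The same holds with $G$ and $G_n$ interchanged.
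\end{lemma}

\begin{proof}
Let $L_y=\{f_0\le y\}$. For any measure $H$,
\[
\int(f-f_0)_+^p\,dH=\int_{-R}^R\int_{L_y}p(f-y)^{p-1}\Ind\{f>y\}\,dH\,dy .
\]
The inner integrand is nondecreasing and takes values in $[0,p(2R)^{p-1}]$. Its superlevel sets within $L_y$ are intersections of $L_y$ with upper subintervals of $[0,1]$. Let $\Delta_y$ be the supremum of $n(G-2G_n)(D)$ over all such intersections $D$, including the empty set. Then
\[
\int(f-f_0)_+^p\,d(G-2G_n)\le\frac{p(2R)^{p-1}}n\int_{-R}^R\Delta_y\,dy .
\]
The negative part is treated in the same way, so it remains to bound $\E\Delta_y$.

The quantile transform turns the sets $D$ into intervals with a common nonrandom endpoint. Thus $\Delta_y$ is stochastically smaller than $n\sup_u\{u-2F_n(u)\}$, where $F_n$ is the empirical distribution function of $n$ uniform variables. If this quantity exceeds $t$, then $nF_n((t+2k)/n)\le k$ for some integer $k\ge0$ with $t+2k<n$. By Chernoff's bound, this has probability at most $\sum_{k\ge0}e^{-(t+2k)/8}$, which is integrable in $t$.

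For the reverse inequality, $n\sup_u\{F_n(u)-2u\}>t$ implies $nF_n(k/(2n))\ge k$ for some integer $k$ with $t<k\le n$. This has probability at most $\sum_{k>t}e^{-k/6}$, which is also integrable in $t$.
\end{proof}

\end{document}
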